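\documentclass[aps,prc,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title{A sharp criterion for inverse magnetic catalysis at all field strengths\\ in a nonlocal chiral quark model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inverse magnetic catalysis in nonlocal chiral quark models is known from numerical solutions, for selected couplings and a limited range of fields. We determine the shape of the critical line analytically, for all field strengths and keeping all Landau levels. In the two-flavor Gaussian model, at the mean field level and in the chiral limit, we prove that $T_c(B)<T_c(0)$ for every $B\neq0$ if and only if the coupling reaches a threshold $G_*$, with $25.3<G_*\Lambda^2<25.7$. For $G\Lambda^2\le96$ we show that the transition is continuous at every field, and that $T_c(B)$ is strictly decreasing for $G\ge G_*$ and has exactly one maximum otherwise. We also show that the response of the Polyakov loop to the field stabilizes the chirally symmetric phase, for any Polyakov loop potential.
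\end{abstract}

\maketitle

\section{Introduction}

The effect of a magnetic field on the chiral transition is a demanding test for effective descriptions of QCD. Lattice calculations with physical quark masses find that the transition temperature falls as the field grows~\cite{Bali,Review}. This inverse magnetic catalysis (IMC) is missed by the local Nambu--Jona-Lasinio (NJL) model at the mean field level, and it was also absent from the first nonlocal calculations~\cite{Kashiwa,Loewe}.

Pagura {\it et al.}~\cite{Pagura} found that IMC does appear when the nonlocal currents are gauged with Wilson lines. G\'omez Dumm {\it et al.}~\cite{Long,Source} added the Polyakov loop (PL) and obtained critical temperatures compatible with lattice data for three parameter sets. Later work has covered finite density~\cite{Carlomagno}, heavier pions~\cite{Ali}, finite volume~\cite{Lugones} and fields up to $2.5$~GeV$^2$~\cite{Qiu}. These results are numerical. They do not tell for which couplings IMC holds, or whether a falling $T_c(B)$ can turn upward at a larger field. Both questions are relevant, since Ref.~\cite{Pagura} reports a slight initial rise of $T_c$ for one parameter set.

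In this work we answer both questions for the Gaussian model in the chiral limit. The main step is a spectral representation of the quark loop in the variable $B^2$, whose density changes sign only once. It follows that the behavior at infinitesimal fields fixes the shape of the whole critical line. Dispersion relations in the field strength are familiar from the Euler--Heisenberg theory~\cite{Dunne}, and our counting of sign changes is a standard method of total positivity~\cite{Karlin}. To our knowledge, the representation derived here and the resulting criterion are new.

Section~II sets up the model and derives the spectral representation. Section~III states and proves the results, first without and then with the PL. Our conclusions are given in Sect.~IV.

\section{Theoretical formalism}

\subsection{Mean field potential}

We consider the two-flavor model of Refs.~\cite{Pagura,Long,Source}, with interaction $-\frac G2 j_aj_a$, straight Wilson lines and form factor $\exp(-p^2/\Lambda^2)$. The scalar mean field $\sigma$ is homogeneous, and the current quark mass $m_c$ and the chemical potential vanish. The PL is left out until Sect.~\ref{sec:pl}. We use units $\Lambda=1$, take $B\ge0$, and define for each flavor
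\begin{equation}
b=|q_fB|,\qquad \beta=b^2,\qquad r=\frac{1-b}{1+b},\qquad E_k=2kb,\qquad x=p_3^2+\omega_n^2 ,
\end{equation}
where $\omega_n=(2n+1)\pi T$ and $b_u=2b_d=2eB/3$.

The effective masses are $M_k=\sigma e^{-x}r^k/(1+b)$, and the Landau level $k\ge1$ involves both $M_k$ and $M_{k-1}$. The thermodynamic potential derived in Refs.~\cite{Pagura,Long} can be written as
\begin{equation}
\Omega(\sigma)-\Omega(0)=\frac{\sigma^2}{2G}-\frac{3}{2\pi}\sum_f b_f\,T\sum_n\int\frac{dp_3}{2\pi}
\Big[\ln(1+X_0)+\sum_{k\ge1}\ln(1+Z_k+X_k^2)\Big],
\label{Omega}
\end{equation}
where
\begin{equation}
X_0=\frac{M_0^2}{x},\qquad X_k=\frac{|M_kM_{k-1}|}{E_k+x},\qquad
Z_k=\frac{2E_kM_kM_{k-1}+x(M_k^2+M_{k-1}^2)}{(E_k+x)^2}.
\end{equation}
This difference is finite. The case $B=0$ is understood as a limit.

We abbreviate $\int d\nu\,f=T\sum_n\int\frac{dp_3}{2\pi}e^{-2x}f(x)$. The quadratic term of Eq.~(\ref{Omega}) is $\frac12\sigma^2(1/G-\Pi)$, with
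\begin{equation}
\Pi(T,B)=\frac3\pi\sum_f\int d\nu\,F(x,b_f),\qquad
F=\frac{b}{(1+b)^2}\bigg\{\frac1x+\sum_{k\ge1}r^{2k-2}\Big[\frac{1+r^2}{E_k+x}-\frac{(1-r)^2E_k}{(E_k+x)^2}\Big]\bigg\}.
\label{F}
\end{equation}
Writing $F=\int_0^\infty ds\,e^{-sx}\kappa(s,b)$ turns the sum over levels into a geometric series and its derivative:
\begin{align}
\kappa&=\frac{b}{(1+b)^2}\Big\{1+\sum_{k\ge1}r^{2k-2}e^{-sE_k}\big[1+r^2-(1-r)^2sE_k\big]\Big\}\label{kser}\\
&=\frac1D+\frac{2\beta}{1+\beta}\,s\,\partial_s\frac1D,\qquad\qquad D=2+(1+\beta)\frac{\tanh bs}{b}.\label{kappa}
\end{align}
At $b=0$ one has $\kappa=1/(s+2)$. For large $b$ the kernel is not positive. However, the negative terms inside the braces of Eq.~(\ref{kser}) have total integral
\[
(1-r)^2\sum_{k\ge1} \frac{r^{2k-2}}{E_k}\le\frac{(1-r)^2}{2b(1-r^2)}=\frac12 .
\]
Hence, for any function $g\ge0$,
\begin{equation}
\int_0^\infty ds\,\kappa\,g\ \ge\ \frac{b}{(1+b)^2}\Big(\int_0^\infty ds\,g-\frac12\sup g\Big).
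\label{pos}
\end{equation}

\subsection{Thermal weight}

Poisson summation and Jacobi's product formula~\cite{DLMF} give
\begin{equation}
\Theta(v)\equiv T\sum_n\int\frac{dp_3}{2\pi}e^{-vx}=\frac{\vartheta(vT^2)}{4\pi v},\qquad
\vartheta(\tau)=\sum_{l\in\mathbb Z}(-1)^le^{-l^2/4\tau}=\prod_{m\ge1}\tanh\frac{m}{8\tau},
\end{equation}
so that $\Pi=\frac3\pi\sum_f\int_0^\infty ds\,\kappa(s,b_f)\,\Theta(s+2)$. From the product,
\begin{equation}
0<-\tau\,\partial_\tau\ln\vartheta=\sum_{m\ge1}\frac{m/4\tau}{\sinh(m/4\tau)}<4\tau\int_0^\infty\frac{u\,du}{\sinh u}=\pi^2\tau .
\label{theta}
\end{equation}
The sum increases with $\tau$. The upper bound implies
\begin{equation}
-\partial_v\ln\Theta<3/2\qquad\text{for } v\ge2,\ T\le1/\pi .
\label{slope}
\end{equation}

We will repeatedly use an elementary fact. Let $h\not\equiv0$ be nonnegative below some point $t_0$ and nonpositive above it. If $f>0$ is strictly increasing, then
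\begin{equation}
\int hf<f(t_0)\int h ,
\label{cross}
\end{equation}
because $h\,[f-f(t_0)]\le0$. The inequality is reversed if $f$ is strictly decreasing. Since Eq.~(\ref{slope}) at $v=2$ says that $\int d\nu\,(3/2-x)>0$, we obtain
\begin{equation}
\int d\nu\,f(x)\,(3/2-x)>0\qquad\text{for positive decreasing } f \text{ and } T\le1/\pi .
\label{mom}
\end{equation}

\subsection{Spectral representation in $B^2$}

At fixed $s>0$, the function $1/D$ is meromorphic in $\beta$. Its poles satisfy $r^2=e^{2bs}$. This is impossible for ${\rm Re}\,b>0$, where $|r|<1$. Thus the poles lie at $\beta=-z^2$, with $z>0$ and
\begin{equation}
s=s_j(z)\equiv\frac{\pi j-2\arctan z}{z},\qquad j=1,2,\dots
\end{equation}
Each $s_j$ decreases from $\infty$ to $0$, so there is one simple pole $z_j(s)$ for each $j$. We disregard the countable set of $s$ for which some $z_j=1$. At a pole,
\[
\partial_sD=\frac{(1+z^2)^2}{1-z^2},\qquad \partial_\beta D=\frac{s_j'(z)}{2z}\,\partial_sD .
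\]
On the squares $\max(|{\rm Re}\,b|,|{\rm Im}\,b|)=(n+\frac12)\pi/s$ the function $\coth bs$ is bounded, so $1/D=O(1/|b|)$ there. Therefore $1/D$ equals the sum of its pole terms.

We integrate that sum against $e^{-sx}$, changing variables from $s$ to $z$ in each term. The result is
\begin{equation}
Y(x,\beta)\equiv\int_0^\infty ds\,\frac{e^{-sx}}{D}=-\int_0^\infty dz\,\frac{2z(1-z^2)}{(1+z^2)^2}\,\frac{W(x,z)}{\beta+z^2},
\label{Y}
\end{equation}
where
\begin{equation}
W=\sum_{j\ge1}e^{-xs_j(z)}=\frac{e^{-\gamma\xi}}{2\sinh\xi},\qquad \xi=\frac{\pi x}{2z},\qquad\gamma=1-\frac4\pi\arctan z .
\end{equation}
The function $W$ is exponentially small as $z\to0$ and is $O(z)$ as $z\to\infty$. The interchange of sum and integral is thus justified by absolute convergence, both for $\beta\ge0$ and for $\beta=-1$.

An integration by parts in Eq.~(\ref{kappa}) gives $F=[(1-\beta)Y-2\beta x\,\partial_xY]/(1+\beta)$. Define
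\begin{equation}
\mu=-x\,\partial_x\ln W=\gamma\xi+\xi\coth\xi,\qquad c=\frac{1+z^2}{2z^2}.
\end{equation}
We insert Eq.~(\ref{Y}) and decompose into partial fractions in $\beta$. The coefficient of $1/(1+\beta)$ is $2\partial_x[xY(x,-1)]$. It vanishes, because $D=2$ and $Y=1/(2x)$ at $\beta=-1$. What remains is
\begin{equation}
F(x,b)=-\int_0^\infty dz\,\frac{4z^3}{(1+z^2)^2}\,\frac{W\,(c-\mu)}{\beta+z^2}.
\label{spectral}
\end{equation}
Now the magnetic field appears only in the last denominator.

\section{Analytical results}

Let $T_c(B)$ be the supremum of the temperatures at which $\Omega$ has a global minimum with $\sigma\ne0$. At $B=0$ the transition is continuous and occurs at $G\Pi=1$. The function $\Pi(T,0)$ decreases from $3/(4\pi^2)$ to zero, so $T_c(0)$ is positive and increases with $G$ for $G>4\pi^2/3$. We assume this condition throughout.

\begin{theorem}
There is a coupling $G_*$, with $25.3<G_*\Lambda^2<25.7$, for which the following holds.

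(i) $T_c(B)<T_c(0)$ for all $B>0$ if and only if $G\ge G_*$.

(ii) Let $T_c(0)\le\Lambda/\pi$, which includes all $G\Lambda^2\le96$. At every $B$, chiral symmetry is broken exactly for $T<T_c(B)$, and the transition is continuous. If $G\ge G_*$, then $dT_c/dB<0$ for all $B>0$. If $G<G_*$, then $T_c$ increases up to a single field $B_{\max}$, with $0<eB_{\max}<3\Lambda^2$, and decreases beyond it.
\end{theorem}

We first study the field dependence of $\Pi$. Then we show that $\Pi$ determines the global minimum of $\Omega$, and finally we locate the threshold.

\subsection{Field dependence of the quark loop}

\begin{lemma}\label{L1}
For $T\le1/\pi$, the function $R(z)=\int d\nu\,W(c-\mu)$ is negative for $z\ge1$. It has at most one zero in $(0,1)$, where it passes from positive to negative values.
\end{lemma}

{\it Proof for $z\ge1$.} Put $\varphi=2\arctan z-\pi/2\in[0,\pi/2)$. Then $\gamma=-2\varphi/\pi$, $c=1/(1+\sin\varphi)$ and $\gamma\xi=-c\,x\,\varphi\cos\varphi$.

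Suppose $\varphi\le1$. From $\sinh\xi<\xi e^{\xi^2/6}$ we get $\xi^2\coth^2\xi=\xi^2+\xi^2/\sinh^2\xi>1+2\xi^2/3$. The Cauchy--Schwarz inequality then gives $\mu>(1-3\gamma^2/2)^{1/2}$, that is,
\[
\mu/c>(1+\sin\varphi)\,(1-6\varphi^2/\pi^2)^{1/2}.
\]
The right side is log-concave on $[0,1]$. It equals $1$ at $\varphi=0$ and exceeds $1.15$ at $\varphi=1$. Hence $\mu>c$ for all $x$, and $R<0$.

Suppose $\varphi\ge1$. Using $\xi\coth\xi\ge1$ and $\tan\varphi/\varphi\ge\tan1>3/2$, we have
\[
\mu-c\ \ge\ c\,(\sin\varphi-x\varphi\cos\varphi)\ >\ c\,\varphi\cos\varphi\,(3/2-x).
\]
Since $W$ decreases with $x$, Eq.~(\ref{mom}) gives $R<0$.

{\it Proof for $z\le1$.} Now $\gamma\ge0$ and $c\ge1$. Introduce
\[
\epsilon=\frac{z}{(1+z^2)\arccot z},\quad \eta=\frac{\xi^2}{\sinh^2\xi},\quad y=\mu-c,\quad
L=\mu+\epsilon(1+\gamma)\xi,\quad \lambda=(1+\epsilon)(c-1).
\]
Here $\epsilon$ increases with $z$ up to $2/\pi$, and $\lambda$ does not depend on $x$. Direct differentiation gives $z\partial_z\ln W=L$, $z\partial_z\mu=\eta-L$ and $z\partial_zc=1-2c$. Therefore
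\begin{equation}
(z\partial_z-\lambda)\big[W(c-\mu)\big]=WH,\qquad H=(L-\lambda)(1-y)-1-(1-\epsilon)(c-1)-\eta .
\end{equation}
We claim that $H<0$ for all $x$. Note that
\[
L-\lambda=(1+\epsilon)(1+y)-\epsilon\,\xi(\coth\xi-1),\qquad 0<\xi(\coth\xi-1)<1 .
\]
If $y\ge1$, then $L>\lambda$ and the claim follows. If $y<1$, then
\begin{equation}
H\le1-(1-\epsilon)c-(1+\epsilon)y^2-\eta .
\label{H}
\end{equation}
For $z\le3/5$ this is negative, because $(1-\epsilon)c$ decreases with $z$ and exceeds $1.07$ at $z=3/5$.

For $3/5\le z\le1$ we use the known inequality $\xi\coth\xi+\eta\ge2$, which follows from
\[
\sinh^2\xi\,(\xi\coth\xi+\eta-2)=\sum_{j\ge3}\Big(\frac j2-1\Big)\frac{(2\xi)^{2j}}{(2j)!}.
\]
It implies $\eta\ge2-\mu=2-c-y$, so Eq.~(\ref{H}) gives
\[
H\le\epsilon c-1+y-(1+\epsilon)y^2\le\frac{1}{2z\arccot z}-1+\frac{1}{4(1+\epsilon)}.
\]
The last expression decreases with $z$. At $z=3/5$, where $\arccot z=1.0303\ldots$, it is less than $0.809-1+0.176<0$. This proves the claim.

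Integrating over $d\nu$ yields $zR'-\lambda R<0$. Thus $R\exp(-\int\lambda\,dz/z)$ is strictly decreasing on $(0,1]$, and the lemma follows. \hfill$\square$

\medskip
When differentiating $\Pi$ we take $\beta=b_d^2=(eB)^2/9$.

\begin{lemma}\label{L2}
Let $T\le1/\pi$. If $\partial_\beta\Pi\le0$ at some $\beta_1\ge0$, then $\partial_\beta\Pi<0$ for all $\beta>\beta_1$. Moreover, $\partial_\beta\Pi<0$ for $eB\ge3$.
\end{lemma}

{\it Proof.} By Eq.~(\ref{spectral}),
\begin{equation}
\partial_\beta\Pi=\frac3\pi\int_0^\infty dz\,\frac{4z^3R(z)}{(1+z^2)^2}\,K(\beta,z),\qquad
K=\frac1{(\beta+z^2)^2}+\frac4{(4\beta+z^2)^2}.
\end{equation}
In view of Lemma~\ref{L1} and Eq.~(\ref{cross}), it is enough to show that $K(\beta_2,z)/K(\beta_1,z)$ is strictly increasing in $z$ for $\beta_2>\beta_1$. This is immediate for $\beta_1=0$. Otherwise we write
\[
K=\frac{\Psi(u)}{\beta z^2},\qquad u=\ln\frac{2\beta}{z^2},\qquad \Psi=\frac{1+a\cosh u}{(a+\cosh u)^2},\qquad a=\frac54 .
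\]
The required property is the strict concavity of $\ln\Psi$. It holds because
\[
(\ln\Psi)''=\frac{a(a+\cosh u)}{(1+a\cosh u)^2}-\frac{2(1+a\cosh u)}{(a+\cosh u)^2},
\]
where $a<2$ and $a+\cosh u\le1+a\cosh u$.

The same argument applies to a single flavor, with kernel $(\beta+z^2)^{-2}$. At $b=1$ we have $r=0$, and Eq.~(\ref{F}) gives
\[
\partial_bF=-\frac1{2(2+x)^2}-\frac{x}{(2+x)^3}<0 .
\]
Each flavor contribution therefore has negative slope for $b_f\ge1$, and both satisfy this condition when $eB\ge3$. \hfill$\square$

\subsection{Global minimum of the potential}

For $b>1$ consecutive masses $M_k$ have opposite signs, and $\Omega$ need not be convex in $\sigma^2$ level by level. A first order transition has to be excluded separately.

\begin{lemma}\label{L3}
(a) For $T\le1/\pi$ and $\sigma\ne0$, one has $\Omega(\sigma)-\Omega(0)>\frac12\sigma^2(1/G-\Pi)$.

(b) For $T\ge1/\pi$ and $B>0$, one has $\Pi(T,B)<\Pi(T,0)$. In addition, $\Omega(\sigma)-\Omega(0)\ge\frac12\sigma^2(1/G-\bar\Pi)$, where $\bar\Pi(T,B)$ is continuous and $\bar\Pi(T,B)<\Pi(T,0)$.
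\end{lemma}

{\it Proof of (a).} For $b\le1$ we have $Z_k\ge2X_k$. Hence $1+Z_k+X_k^2\le(1+Z_k/2)^2\le e^{Z_k}$, and the logarithms in Eq.~(\ref{Omega}) are bounded by their quadratic terms. The bound is strict for the lowest level.

For $b>1$ we only have $Z_k\ge-2X_k$. Omitting the index, set $V=1+Z+X^2\ge(1-X)^2$. Then
\[
\ln V-Z=\ln V-V+1+X^2\le X^2 .
\]
If $X\ge2$, the same expression is also at most $2\ln(X-1)+2X\le4X-4$. With $\chi(X)=X-\ln(1+X)$, these bounds imply
\begin{equation}
\ln V-Z\le\tfrac{16}{3}\chi(X)\qquad\text{for all } X\ge0 .
\end{equation}
Indeed, $\chi/X^2$ is decreasing and exceeds $3/16$ at $X=2$, while $\frac{16}3\chi-4X+4$ has the positive minimum $8-\frac{16}{3}\ln4$.

The ratios $u_k=X_k/X_0=|r|^{2k-1}x/(E_k+x)$ are smaller than one, so $\chi(X_k)\le u_k\chi(X_0)$ by convexity. Their sum satisfies
\[
\sum_{k\ge1}u_k\le\frac{x}{2b}\,\frac{|r|}{1-r^2}<\frac x8 .
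\]
Thus the square bracket in Eq.~(\ref{Omega}), minus its quadratic term, is at most $-\frac23\chi(X_0)(3/2-x)$. The function $e^{2x}\chi(X_0)$ decreases with $x$, since both $\chi(X_0)/X_0$ and $e^{2x}X_0$ do. Equation~(\ref{mom}) now proves (a).

{\it Proof of (b).} All modes have $x\ge1$. From $\kappa\le1/D$ and $\tanh t\ge t/(1+t^2/3)$ we get
\[
F(x,b)-F(x,0)\le\frac\beta3\int_0^\infty ds\,e^{-s}\,\frac{s(s^2-3)}{(s+2)^2}\;
\frac{(s+2)\,e^{-s(x-1)}}{s+2+\beta(s+2s^2/3)} .
\]
The last fraction is positive and decreasing in $s$. Without it the integral equals $11J-4<0$, where $J=\int_0^\infty ds\,e^{-s}/(s+2)=0.3613\ldots$ By Eq.~(\ref{cross}), $F(x,b)<F(x,0)$ for every $b>0$. This gives $\Pi(T,B)<\Pi(T,0)$.

For $b>1$, replacing $r$ by $|r|$ increases $Z_k$ and restores $Z_k\ge2X_k$. The new $Z_k$ is decreasing in $E_k$, so we may also replace $E_k$ by $2k/b$. Both $|r|$ and $b/(1+b)^2$ are invariant under $b\to1/b$. The stated bound therefore holds with $\bar\Pi$ given by Eq.~(\ref{F}) evaluated at $\min(b_f,1/b_f)$. \hfill$\square$

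\subsection{Threshold coupling and proof of Theorem 1}

Expanding Eq.~(\ref{kappa}) in $\beta$, we find
\begin{equation}
\frac{\partial\Pi}{\partial(eB)^2}\bigg|_{B=0}=\frac{5}{9\pi}\,S(T),\qquad
S(T)=\int_0^\infty ds\,\frac{s(s^2-9)}{(s+2)^2}\,\Theta(s+2).
\label{S}
\end{equation}
Long proper times favor catalysis, as in the local model, whereas those with $s<3$ oppose it. For $T_2>T_1$ the ratio $\vartheta(vT_2^2)/\vartheta(vT_1^2)$ decreases with $v$, because the sum in Eq.~(\ref{theta}) is increasing. By Eq.~(\ref{cross}), $S(T_1)\le0$ then implies $S(T_2)<0$. Hence $S$ has at most one zero.

The integrals over $s$ can be done for each Matsubara mode:
\begin{equation}
\Pi(T,0)=\frac{6T}{\pi^{3/2}}\sum_{n\ge0}A(\omega_n),\qquad S(T)=\frac{T}{\sqrt\pi}\sum_{n\ge0}C(\omega_n),
\end{equation}
where
\begin{align}
A(\omega)&=\sqrt2\,e^{-2\omega^2}-2\sqrt\pi\,\omega\erfc(\sqrt2\,\omega),\\
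C(\omega)&=\sqrt2\,e^{-2\omega^2}\Big(\frac1{\omega^2}+\frac{14}3-\frac{20\,\omega^2}3\Big)
+\frac{\sqrt\pi}{\omega}\erfc(\sqrt2\,\omega)\Big(\frac1{2\omega^2}-6-6\omega^2+\frac{40\,\omega^4}3\Big).
\end{align}
Tabulated values of the error function give
\begin{center}
\begin{tabular}{c|ccc}
$\omega$ & \ $\erfc(\sqrt2\,\omega)$ \ & \ $A(\omega)$ \ & \ $C(\omega)$ \ \\ \hline
0.615 & 0.218697 & 0.1869 & $+0.0020$\\
0.620 & 0.214975 & 0.1831 & $-0.0098$
\end{tabular}
\end{center}
Replacing $s+2$ by $2$ in the denominators of the integrals, one finds
\[
0<A<2^{-3/2}e^{-2\omega^2}\omega^{-2},\qquad |C|<2^{-5/2}e^{-2\omega^2}(9\omega^{-4}+6\omega^{-8}).
\]
For $\pi T\ge0.615$, the modes $n\ge1$ thus contribute less than $2\times10^{-4}$ to either sum. Consequently $S$ changes from positive to negative at a unique temperature $T_*$. Defining $G_*=1/\Pi(T_*,0)$, we have
\begin{equation}
0.615<\pi T_*/\Lambda<0.620,\qquad 25.3<G_*\Lambda^2<25.7 .
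\end{equation}
In the same way, $A(1)=0.0301$ shows that $T_c(0)=1/\pi$ corresponds to $G\simeq96.9$.

{\it Proof of Theorem 1.} Assume first that $T_c(0)\le1/\pi$, and let $B>0$. We have $-T\partial_T\Theta(v)=g(v)/2\pi$, where $g=-\partial_v\vartheta(vT^2)>0$. On $v\ge2$ the integral of $g$ is $\vartheta(2T^2)$, and Eq.~(\ref{theta}) gives $\sup g\le\pi^2T^2\vartheta(2T^2)$. Hence Eq.~(\ref{pos}) shows that $\partial_T\Pi<0$ for $T\le1/\pi$. Applied to $\Theta$ itself, the same inequality shows that $\Pi\to\infty$ as $T\to0$.

By Lemma~\ref{L3}(b), $G\Pi<1$ for $T\ge1/\pi$, and the symmetry is unbroken there. So $G\Pi=1$ has a unique root in $T$. Below this root $\sigma=0$ is unstable. At and above it, $\sigma=0$ is the only global minimum by Lemma~\ref{L3}. The root is therefore $T_c(B)$.

The minimizers are locally bounded in $T$, since the quark term of Eq.~(\ref{Omega}) grows at most linearly in $|\sigma|$. This follows from $1+Z_k+X_k^2\le(1+M_k^2/x)(1+M_{k-1}^2/x)$ and $\ln(1+t^2)\le|t|$. As $\Omega$ is continuous and has a unique minimum at $T_c$, the minimizers tend to zero as $T\to T_c$. The transition is continuous.

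By the implicit function theorem, $dT_c/d\beta$ has the sign of $\partial_\beta\Pi$ on the critical line. Write $T_i$ for the critical temperature at $\beta_i$. Suppose that $dT_c/d\beta\le0$ at $\beta_1\ge0$, and take $\beta_2>\beta_1$. Lemma~\ref{L2} at $T=T_1$ gives $T_2<T_1$. If $dT_c/d\beta$ were nonnegative at $\beta_2$, Lemma~\ref{L2} at $T=T_2$ would give $\partial_\beta\Pi>0$ for all $\beta<\beta_2$, and hence $T_1<T_2$. This contradiction shows that $dT_c/d\beta<0$ at $\beta_2$.

At $\beta=0$ the slope has the sign of $S(T_c(0))$, so it is nonpositive exactly when $G\ge G_*$. It is negative for $eB\ge3$ by Lemma~\ref{L2}. This proves (ii), and also (i) for these couplings.

Finally, if $T_c(0)>1/\pi$, then $G>G_*$. Lemma~\ref{L3}(b) excludes symmetry breaking for $T\ge T_c(0)$ and, by continuity of $\bar\Pi$, also slightly below $T_c(0)$. This completes the proof of (i). \hfill$\square$

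\medskip
The same formulas give the curvature of the critical line. With $\omega_n=(2n+1)\pi T_c(0)/\Lambda$,
\begin{equation}
\frac{T_c(B)}{T_c(0)}=1+\frac5{54}\Big(\frac{eB}{\Lambda^2}\Big)^2
\frac{\sum_{n\ge0}C(\omega_n)}{\sum_{n\ge0}\big[4\sqrt\pi\,\omega_n\erfc(\sqrt2\,\omega_n)-\sqrt2\,e^{-2\omega_n^2}\big]}+O(B^4).
\end{equation}

The Gaussian parameter sets of Refs.~\cite{Long,Source} have $G\Lambda^2=29.06$, $23.66$ and $20.65$, for condensate scales of 220, 230 and 240~MeV respectively. The threshold lies inside this range. For $m_c=0$ the first set has a strictly falling critical line, and the other two have one maximum. At physical quark masses, Ref.~\cite{Pagura} found an initial rise for the 240~MeV set. None was reported for the 230~MeV set, which lies close to $G_*$.

\subsection{Coupling to the Polyakov loop}\label{sec:pl}

As in Ref.~\cite{Source}, the PL shifts the frequencies of the three colors to $\omega_n$ and $\omega_n\pm\theta T$, and a term ${\cal U}(\Phi,T)$ is added to $\Omega$. Here $\Phi=(1+2\cos\theta)/3$, and we take $0\le\theta\le2\pi/3$. The potential ${\cal U}$ is arbitrary, provided that it does not depend on $B$. Let $\theta(B)$ be a minimizer of $\Omega$ at $\sigma=0$.

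Averaging over colors and using the triple product formula~\cite{DLMF}, we find that $\Theta$ is replaced by
\begin{equation}
\Theta_\theta(v)=\Theta(v)\,\frac{1+2P}{3},\qquad
P(v,\theta)=\prod_{m\ge1}\frac{\cosh t_m-\cos\theta}{\cosh t_m-1},\qquad t_m=\frac{2m-1}{4vT^2}.
\end{equation}
We denote the corresponding functions by $\Pi(T,B,\theta)$ and $S(T,\theta)$.

\begin{theorem}
Let $T\le\Lambda/\pi$.

(i) At fixed $\theta$, the value $\sigma=0$ is a global minimum if and only if $G\Pi\le1$, and Lemma~\ref{L2} remains valid.

(ii) The loop $\Phi$ of the symmetric phase is nondecreasing in $B$, and $\Pi(T,B,\theta(B))\le\Pi(T,B,\theta(0))$.

(iii) The self-consistent curvature $1/G-\Pi(T,B,\theta(B))$ is strictly increasing in $B$ for $eB\ge3\Lambda^2$. If $S(T,\theta(0))\le0$, it is strictly increasing for all $B\ge0$.
\end{theorem}

{\it Proof.} For $\theta>0$, both $P$ and $\partial_\theta\ln P=\sum_m\sin\theta/(\cosh t_m-\cos\theta)$ are positive and increase with $v$. Hence Eq.~(\ref{slope}) holds for $\Theta_\theta$, and so does Eq.~(\ref{mom}). Apart from the fact that $x$ is bounded away from zero, this is all that Lemmas~\ref{L1}, \ref{L2} and \ref{L3}(a) require of the thermal weight. This proves (i).

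Equation~(\ref{slope}) also holds for $g=\partial_\theta\Theta_\theta=\frac23\Theta P\,\partial_\theta\ln P$. Thus $\int_2^\infty g\,dv\ge\frac23\sup_{v\ge2}g$, and Eq.~(\ref{pos}) shows that $\Pi$ increases with $\theta$. Up to terms independent of $\theta$, the potential at $\sigma=0$ is
\begin{equation}
{\cal U}+\frac3{2\pi}\sum_f\int_0^\infty\frac{ds}{s}\,b_f\coth(b_fs)\,\big[\Theta_\theta(s)-\Theta(s)\big].
\label{free}
\end{equation}
Since $b\coth bs$ increases with $b$, the potential at a larger angle minus that at a smaller one is strictly increasing in $B$. So $\theta(B)$ cannot increase, which proves (ii). The ordering of the PL by a magnetic field, and its role in IMC, were pointed out by Bruckmann, Endr\H odi and Kov\'acs~\cite{Bruckmann}.

For $\theta_1>\theta_2$, write $P_i=P(v,\theta_i)$. The ratio
\[
\frac{\Theta_{\theta_1}}{\Theta_{\theta_2}}=1+\Big(\frac{P_1}{P_2}-1\Big)\frac{2P_2}{1+2P_2}
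\]
increases with $v$. By Eq.~(\ref{cross}), $S(T,\theta(0))\le0$ therefore implies $S(T,\theta(B))\le0$ for all $B$. Under either hypothesis of (iii), Lemma~\ref{L2} then gives, for $B_2>B_1$,
\[
\Pi(T,B_2,\theta(B_2))\le\Pi(T,B_2,\theta(B_1))<\Pi(T,B_1,\theta(B_1)).
\]
This proves (iii). \hfill$\square$

\medskip
The condition $S\le0$ is sufficient but need not be necessary, because the response of the PL adds to the stabilization. If $\theta(0)$ is a unique nondegenerate interior minimum, Eqs.~(\ref{S}) and (\ref{free}) give the complete weak field slope,
\begin{equation}
\frac{d\Pi}{d(eB)^2}\bigg|_{B=0}=\frac5{9\pi}\bigg[S(T,\theta)-\frac{\partial_\theta\Pi}{2\,\partial_\theta^2\Omega}\int_0^\infty ds\,\partial_\theta\Theta_\theta(s)\bigg]_{\theta=\theta(0),\ \sigma=0},
\end{equation}
in which the second term always lowers the slope.

\section{Summary \& conclusions}

We have determined the shape of the chiral critical line of the Gaussian nonlocal NJL model at all magnetic fields. In the chiral limit, IMC holds at every field exactly when $G\ge G_*$, or equivalently when $T_c(0)\ge T_*\simeq0.196\,\Lambda$. Nonlocality alone is therefore not sufficient for IMC at weak fields, and the threshold separates the parameter sets used in the literature. For couplings up to more than three times the fitted values, the transition is always continuous, and $T_c(B)$ cannot rise again once it has started to fall.

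With the PL included, we have shown that its response to the field stabilizes the symmetric phase for any potential, and we have given a sufficient condition for the stability to grow at all fields. This statement is weaker than Theorem~1. It does not exclude a first order transition driven by the PL, and we have not established the sufficient condition at the transition for the fitted parameter sets.

The proofs rely on the mean field approximation, the Gaussian form factor and straight Wilson lines. The position of the threshold at physical quark masses remains to be determined, and the $\pi^0$ observables of Ref.~\cite{Source} have not been addressed.

\begin{thebibliography}{99}
\bibitem{Bali} G.~S.~Bali {\it et al.}, JHEP {\bf 02} (2012) 044; Phys.\ Rev.\ D {\bf 86}, 071502 (2012).
\bibitem{Review} B.~B.~Brandt and G.~Endr\H odi, arXiv:2604.26715.
\bibitem{Kashiwa} K.~Kashiwa, Phys.\ Rev.\ D {\bf 83}, 117901 (2011).
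\bibitem{Loewe} M.~Loewe, F.~Marquez, C.~Villavicencio and R.~Zamora, arXiv:1410.7266.
\bibitem{Pagura} V.~P.~Pagura, D.~G\'omez Dumm, S.~Noguera and N.~N.~Scoccola, Phys.\ Rev.\ D {\bf 95}, 034013 (2017), arXiv:1609.02025.
\bibitem{Long} D.~G\'omez Dumm, M.~F.~Izzo Villafa\~ne, S.~Noguera, V.~P.~Pagura and N.~N.~Scoccola, Phys.\ Rev.\ D {\bf 96}, 114012 (2017), arXiv:1709.04742.
\bibitem{Source} D.~G\'omez Dumm, M.~F.~Izzo Villafa\~ne, S.~Noguera, V.~Pagura and N.~N.~Scoccola, arXiv:1805.04597.
\bibitem{Carlomagno} J.~P.~Carlomagno, S.~A.~Ferraris, D.~G\'omez Dumm and A.~G.~Grunfeld, arXiv:2305.15540.
\bibitem{Ali} M.~S.~Ali, C.~A.~Islam and R.~Sharma, arXiv:2407.14449.
\bibitem{Lugones} G.~Lugones, S.~A.~Ferraris and A.~G.~Grunfeld, arXiv:2605.23021.
\bibitem{Qiu} Y.~Qiu, Z.~Liu, D.~She and D.~Hou, arXiv:2612.43519.
\bibitem{Dunne} G.~V.~Dunne, arXiv:hep-th/0406216.
\bibitem{Karlin} S.~Karlin, {\it Total Positivity} (Stanford University Press, 1968).
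\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Chap.~20.
\bibitem{Bruckmann} F.~Bruckmann, G.~Endr\H odi and T.~G.~Kov\'acs, JHEP {\bf 04} (2013) 112.
\end{thebibliography}

\end{document}
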